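\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Locally finite homogeneous groups]{Locally finite homogeneous groups and completely simple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous completely simple semigroups have been classified modulo homogeneous groups, and the latter were described by Cherlin and Felgner in the finite and solvable cases. We prove that a locally finite homogeneous group is solvable, or is the direct product of $A_5$ or $\PSL_2(7)$ with an abelian group, or involves every finite group. We also prove that every group with quantifier elimination satisfies a law. This determines the $\aleph_0$-categorical homogeneous groups and the locally finite groups with quantifier elimination, up to the groups of class 2 and exponent 4 left aside by Cherlin and Felgner. The $\aleph_0$-categorical homogeneous completely simple semigroups are determined to the same extent.
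\end{abstract}

\maketitle

\section{Introduction}

We call a countable structure \textit{homogeneous} if each isomorphism between two of its finitely generated (f.g.) substructures is the restriction of an automorphism. In a finite signature, a homogeneous structure is $\aleph_0$-categorical precisely when it is \textit{uniformly locally finite} (ULF), meaning that the size of a substructure is bounded in terms of its number of generators. In that case it has quantifier elimination \cite[Chapter 6]{Hodges}.

Quinn-Gregson has studied homogeneity for bands \cite{QGband}, inverse semigroups \cite{QGinv} and completely simple semigroups \cite{QG}. The last of these papers shows that a homogeneous completely simple semigroup is assembled in one of five ways from a homogeneous group and a characteristic subgroup. What remains is therefore to find the groups.

This older problem goes back to the work of Cherlin and Felgner on groups with quantifier elimination \cite{CF82}. The finite homogeneous groups were classified in \cite{CF00} and \cite{Li}. The solvable ones were classified in \cite{CF91}, apart from the nilpotent groups of class 2 and exponent 4, of which there are continuum many \cite{SW,CSW}. At the other extreme lies Hall's universal locally finite group \cite{Hall}, which is homogeneous and contains every finite group. To our knowledge the ground between these extremes has not been covered, even for $\aleph_0$-categorical groups. For instance, one may ask whether a homogeneous $\aleph_0$-categorical group can be infinite and perfect.

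Our main result shows that there is almost nothing between the two extremes. A group \textit{involves} $X$ if $X$ is isomorphic to a \textit{section} of it, that is, to a quotient of a subgroup.

\begin{theorem}\label{main}
Let $G$ be a locally finite homogeneous group. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ is solvable.
\item $G\cong L\times A$, where $L$ is $A_5$ or $\PSL_2(7)$, and $A$ is a periodic homogeneous abelian group whose element orders are coprime to $|L|$.
\item $G$ involves every finite group. In this case, for each odd prime $p$, the group $G$ has elementary abelian $p$-subgroups of all finite ranks, and every automorphism of one of these is induced by conjugation in $G$.
\end{enumerate}
Conversely, every group as in \textup{(2)} is homogeneous.
\end{theorem}

The groups $A$ are explicit: each primary component is a direct sum of copies of a single cyclic or Pr\"ufer group \cite{CF91}. A group as in (3) satisfies no non-trivial law, since free groups are residually finite. The theorem thus reduces all locally finite homogeneous groups with a law, and in particular all $\aleph_0$-categorical homogeneous groups, to the list in \cite{CF91} and the groups in (2). Our second result needs no finiteness assumption.

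\begin{theorem}\label{qe}
Every group whose theory has quantifier elimination satisfies a non-trivial law.
\end{theorem}

Case (3) is therefore also excluded for groups with quantifier elimination. We do not attempt to list the groups in case (3), and we add nothing to what is known in class 2 and exponent 4.

The paper is arranged as follows. Section 2 collects basic facts and removes two groups from the finite list quoted in \cite{QG}. In Section 3 we examine the automorphisms that a homogeneous group induces on its elementary abelian subgroups. In Section 4 we show that locally finite homogeneous $p$-groups are solvable. Theorem \ref{main} is proved in Section 5, using the classification of finite simple groups, and Theorem \ref{qe} in Section 6. In Section 7 we return to completely simple semigroups.

All structures are countable, except for a saturated model in Section 6, and finite structures count as $\aleph_0$-categorical. Maps are written on the right, $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. For $H\leq G$ we write $\Aut_G(H)$ for the group of automorphisms of $H$ induced by $N_G(H)$. We let $r_p(G)$ be the supremum of the ranks of the finite elementary abelian $p$-subgroups of $G$. The largest normal $p$-subgroup and $p'$-subgroup are $O_p(G)$ and $O_{p'}(G)$, and $\Omega_1(P)$ is the subgroup of a $p$-group $P$ generated by its elements of order $p$.

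\section{Basics of homogeneity}

The following observations are standard, and are the starting point of \cite{CF91,CF00}.

\begin{lemma}\label{basic}
Let $G$ be a homogeneous group.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Characteristic subgroups of $G$ are homogeneous. If one of them contains an element of order $n$, then it contains all elements of $G$ of order $n$.
\item If $H\leq G$ is f.g., then $\Aut_G(H)$ is normal in $\Aut(H)$.
\item If $G$ is locally finite and $N$ is a characteristic $p'$-subgroup, then every isomorphism between finite $p$-subgroups of $G/N$ is induced by an automorphism of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Automorphisms of $G$ restrict to characteristic subgroups, and any two elements of the same order are related by an automorphism. This gives (1). For (2), every automorphism of $H$ extends to $G$, and the inner automorphisms of $G$ form a normal subgroup of $\Aut(G)$. For (3), a finite $p$-subgroup of $G/N$ is the image of a finite subgroup of $G$, and hence the isomorphic image of a Sylow $p$-subgroup of it. We lift the isomorphism and extend it.
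\end{proof}

In a locally finite group, every finite section is a section of a finite subgroup. We use the Frattini argument in the following form. If $F$ is finite, $N\trianglelefteq F$, and $Q$ is a Sylow $p$-subgroup of the preimage of a $p$-subgroup $R\leq F/N$, then $N_F(Q)$ maps onto $N_{F/N}(R)$. Besides the Feit--Thompson theorem, we need the facts below.

\begin{enumerate}[label=(F\arabic*)]
\item If a finite $p$-group has a maximal abelian normal subgroup of rank at most $r$, then the number of generators of each of its sections is bounded in terms of $r$. This follows from \cite[Lemma 7.44]{Robinson}, as such a subgroup is self-centralising.
\item A $p'$-automorphism of a finite $p$-group is trivial if it fixes all elements of order $p$ and, when $p=2$, all elements of order 4 \cite[IV.5.12]{Huppert}.
\item (Frobenius) A finite group $F$ is $p$-nilpotent, that is, has a normal $p$-complement, if $\Aut_F(Q)$ is a $p$-group for every $p$-subgroup $Q$ \cite[IV.5.8]{Huppert}.
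\item If $n\geq 3$, or $n=2$ and $p\geq 5$, then a normal subgroup of $\GL_n(p)$ consists of scalars or contains $\SL_n(p)$.
\item A locally finite $p$-group $P$ with $r_p(P)<\infty$ is a \textit{Chernikov group}: it is a finite extension of a direct product of finitely many Pr\"ufer groups, called its \textit{divisible part}. The class of Chernikov groups is closed under subgroups, quotients and extensions \cite[Chapter 1]{KW}.
\item (Schur) If the centre of a group has finite index, then its derived subgroup is finite.
\item Every non-abelian finite simple group has order divisible by 3 or 5, and has solvable outer automorphism group.
\item Let $\mathcal{X}$ be a class of non-abelian finite simple groups, and suppose that some finite group is involved in none of them. Then, for some $d$, each member of $\mathcal{X}$ embeds in $\GL_d$ over a finite field. If $\mathcal{X}$ contains infinitely many isomorphism types, then its members involve $\PSL_2(q)$ or $\Sz(q)$ for arbitrarily large $q$.
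\end{enumerate}

The last two are consequences of the classification of finite simple groups; see \cite{GLS}. In (F8), all but finitely many members of $\mathcal{X}$ are of Lie type and of bounded rank.

From the classification of finite homogeneous groups \cite{CF00,Li} we use two statements. The groups $A_5$ and $\PSL_2(7)$ are homogeneous, and every non-trivial finite perfect homogeneous group is one of $A_5$, $\PSL_2(7)$, $\SL_2(5)$ and $\SL_2(7)$. The last two are quoted as homogeneous in \cite[Section 5.1]{QG}, but they are not.

\begin{lemma}\label{finite}
The non-trivial finite perfect homogeneous groups are $A_5$ and $\PSL_2(7)$.
\end{lemma}

\begin{proof}
Every automorphism of $\SL_2(p)$ is conjugation by an element of $\GL_2(p)$. If $x\in\SL_2(7)$ has order 8, then its trace is non-zero and $x^3=-x^{-1}$ has the opposite trace. Hence $x\mapsto x^3$ does not extend to an automorphism.

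In $\SL_2(5)$ let $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $a=\left(\begin{smallmatrix}2&0\\0&3\end{smallmatrix}\right)$. Then $\langle x,a\rangle$ has defining relations $x^5=a^4=1$ and $x^a=x^{-1}$, so it has an automorphism fixing $x$ and inverting $a$. A matrix commuting with $x$ is upper triangular, and conjugation by it preserves the diagonal of $a$. So this automorphism does not extend either.
\end{proof}

\section{Elementary abelian subgroups}

\begin{definition}
A prime $p$ is \textit{scalar} for a group $G$ if $\Aut_G(E)$ consists of scalar maps for every finite elementary abelian $p$-subgroup $E$ of $G$.
\end{definition}

Note that a non-trivial $p$-element of $\GL(E)$ is never scalar.

\begin{lemma}\label{scalar}
Let $p$ be scalar for a locally finite group $G$, and let $Q$ be a finite $p$-subgroup of $G$.
\begin{enumerate}[label=\textup{(\arabic*)}]
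\item $\Omega_1(Q)$ is central in $Q$, and so is elementary abelian.
\item If $p$ is odd, then an element of $N_G(Q)$ which centralises some element of order $p$ of $Q$ induces an automorphism of $Q$ of $p$-power order.
\item If $p$ is odd and $R$ is a $p$-subgroup of a finite section $X$ of $G$, then $\Aut_X(R)$ is an extension of a $p$-group by a cyclic group of order dividing $p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in Q$ has order $p$ and that $C=C_Q(x)$ is a proper subgroup of $Q$. Any $g\in N_Q(C)\setminus C$ acts as a non-trivial $p$-element on $\Omega_1(Z(C))$, which is impossible. This proves (1).

An element as in (2) acts on $\Omega_1(Q)$ as a scalar with a non-zero fixed vector, hence trivially, and (F2) applies. It follows that $\Aut_G(Q)$ has the form described in (3). By the Frattini argument, $\Aut_X(R)$ is a section of $\Aut_G(Q)$ for a suitable $Q$.
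\end{proof}

The next lemma is the source of case (3) of Theorem \ref{main}.

\begin{lemma}\label{large}
Let $G$ be a locally finite homogeneous group with $r_p(G)=\infty$, and suppose that $p$ is not scalar for $G$. Then $\Aut_G(E)=\GL(E)$ for every finite elementary abelian $p$-subgroup $E$. In particular, $G$ involves every finite group.
\end{lemma}

\begin{proof}
Let $t$ induce a non-scalar map on a finite elementary abelian $p$-subgroup $E_0$. By homogeneity, $E_0$ lies in a finite elementary abelian subgroup $E_1$ of rank as large as we please. Put $F=\langle E_1,t\rangle\leq N_G(E_0)$, and let $P$ be a Sylow $p$-subgroup of $C_F(E_0)$ containing $E_1$. Since $F=C_F(E_0)N_F(P)$, we may assume that $t$ normalises $P$.

Let $M$ be a maximal abelian normal subgroup of $P$ and let $E_2=\Omega_1(M)$. Then $E_0\leq\Omega_1(Z(P))\leq E_2$, and by (F1) the rank of $E_2$ tends to infinity with that of $E_1$. If $P$ does not centralise $E_2$, then some element of $P$ acts non-scalarly on $E_2$. Otherwise $E_2=\Omega_1(Z(P))$, and $t$ normalises $E_2$ and acts non-scalarly on it. In both cases $\SL(E_2)\leq\Aut_G(E_2)$ once the rank is at least 3, by Lemma \ref{basic}(2) and (F4).

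Any given $E$ is carried by an automorphism of $G$ to a proper subspace of such a group $E_2$. The stabiliser of this subspace in $\SL(E_2)$ induces its full general linear group.
\end{proof}

\section{Homogeneous $p$-groups}

Throughout this section $P$ is a locally finite homogeneous $p$-group and $Z=\Omega_1(P)$. The solvable examples are treated in \cite{CF91}; our aim is to show that there are no others. This depends on the signature, since non-abelian groups of odd exponent can be homogeneous once the terms of a central series are named (see \cite{EMRS}).

\begin{lemma}\label{omega}
The subgroup $Z$ is central in $P$.
\end{lemma}

\begin{proof}
For a finite elementary abelian subgroup $E$, the group $\Aut_P(E)$ is a normal $p$-subgroup of $\GL(E)$, and so is trivial. Hence $p$ is scalar for $P$, and Lemma \ref{scalar}(1) applies to every finite subgroup.
\end{proof}

Elements of order 4 need separate treatment. We write $[a,P]$ for the normal subgroup generated by all $[a,g]$ with $g\in P$.

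\begin{lemma}\label{four}
If $p=2$ and $a\in P$ has order $4$, then $[a,P]\leq Z$.
\end{lemma}

\begin{proof}
For elements $a,b$ of order 4, write $b\prec a$ if $b\in[a,P]Z$. This relation is transitive and invariant under $\Aut(P)$. It is irreflexive, because a non-trivial element $x$ of a finite nilpotent group $F$ never lies in $[x,F]$. In particular $b\prec a$ implies $b\notin aZ$.

Call $(a,b)$ a \textit{step} if $b\prec a$ and $[a,b]\in Z$. For a step, each element of $\langle a,b\rangle$ is uniquely of the form $a^ib^jz$ with $i,j\in\{0,1\}$ and $z\in\langle a^2,b^2,[a,b]\rangle$. So $\langle a,b\rangle$, with its two named generators, is determined by the relations that hold between the elements $a^2$, $b^2$ and $[a,b]$ of $Z$.

There are seven possible relations. Three are excluded, as none of $a^2$, $b^2$ and $(ab)^2=a^2b^2[a,b]$ is trivial. The relations $[a,b]=1$ and $a^2=b^2$ are symmetric in $a$ and $b$. However, no automorphism of $\langle a,b\rangle$ interchanges $a$ and $b$, since homogeneity would then give $a\prec b$. Hence exactly one of
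\[
\text{(I)}\quad [a,b]=b^2, \qquad\qquad \text{(II)}\quad [a,b]=a^2
\]
holds, and it is then the only relation. If $(a,b)$ were a step of kind (I) and $(a',b')$ a step of kind (II), then $a\mapsto b'$, $b\mapsto a'$ would define an isomorphism, giving $a'\prec b'$. Thus all steps are of the same kind.

Suppose now that the lemma fails, so that by homogeneity it fails for every $a$ of order 4. Given such an $a$, take any finite subgroup $F$ containing $a$ with $[a,F]\not\leq Z$. The image of $[a,F]$ in $FZ/Z$ is a non-trivial normal subgroup, so it contains a central involution $bZ$. Then $b$ has order 4, $b\prec a$, and $b$ commutes with $F$ modulo $Z$.

Using this twice, we find $c\prec b\prec a$ such that $a,b,c$ commute pairwise modulo $Z$. The pairs $(a,b)$, $(a,c)$, $(b,c)$ and $(a,bc)$ are all steps, and $[a,bc]=[a,b][a,c]$. If steps are of kind (I), this gives $(bc)^2=b^2c^2$, so $1=[b,c]=c^2$. If they are of kind (II), it gives $a^2=a^2a^2=1$. Both are absurd.
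\end{proof}

\begin{proposition}\label{pgroup}
A locally finite homogeneous $p$-group is solvable, and is abelian if $p$ is odd.
\end{proposition}

\begin{proof}
Suppose that $P$ is not abelian, and let $p^k$ be the least order of a non-central element. By Lemma \ref{omega} we have $k\geq 2$, and the elements of smaller order form a central subgroup $C$.

Let $x$ have order $p^k$. If $p^k\neq 4$, then
\begin{equation}\label{roots}
y^p=x^p \ \text{ and } \ [x,y]\in C \quad\Longrightarrow\quad y\in xC.
\end{equation}
Indeed, $[x,y]^p=[x^p,y]=1$ and $(x^{-1}y)^p=[x,y]^{\pm\binom p2}$. So $x^{-1}y$ has order at most $p$ if $p$ is odd, and at most 4 if $p=2$.

We claim that $x$ is central modulo $C$. For $p^k=4$ this is Lemma \ref{four}. Otherwise, suppose that $xC$ is not central in some finite subgroup of $P/C$. Conjugating by an element which normalises, but does not belong to, its centraliser there, we get a conjugate $y\notin xC$ of $x$ with $[x,y]\in C$. As $x^p$ is central we have $y^p=x^p$, contrary to \eqref{roots}.

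Hence $g\mapsto[x,g]$ is a non-trivial morphism from $P$ to $C$, and so $P'\neq P$. By Lemma \ref{basic}(1), the homogeneous group $P'$ omits all elements of some order occurring in $P$. It therefore has finite exponent, smaller than that of $P$. Repeating the argument with $P'$, $P''$, \dots\ shows that $P$ is solvable.

Finally let $p$ be odd and choose $g$ with $z=[x,g]\neq 1$. The group $\langle x^p,g,z\rangle$ is abelian, so inversion on it extends to an automorphism $\alpha$ of $P$. Applying \eqref{roots} to $x^{-1}$ and $x\alpha$ gives $x\alpha\in x^{-1}C$. Then
\[
z^{-1}=z\alpha=[x^{-1},g^{-1}]=z,
\]
a contradiction.
\end{proof}

\section{Homogeneity of locally finite groups}

We call a locally finite homogeneous group \textit{restricted} if there is a finite group that it does not involve. Characteristic subgroups of restricted groups are restricted. By Lemma \ref{large}, every prime $p$ with $r_p(G)=\infty$ is scalar for a restricted group $G$.

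We first show that a restricted group involves only finitely many non-abelian finite simple groups. We then treat the odd primes one at a time, and finally show that the derived series ends in a finite group.

\subsection{Simple sections}

\begin{lemma}\label{factors}
If $G$ is restricted, then there is $m\in\mathbb{N}$ such that every direct product of non-abelian finite simple groups involved in $G$ has at most $m$ factors.
\end{lemma}

\begin{proof}
By (F7) it suffices to bound the number of factors of order divisible by $p$, for $p\in\{3,5\}$. If $r_p(G)$ is finite, this follows from (F1).

Otherwise $p$ is scalar, and we show that there is at most one such factor. Suppose that $X_1$ and $X_2$ are two. By (F3), $X_i$ has a $p$-subgroup $R_i$ such that $\Aut_{X_i}(R_i)$ is not a $p$-group. This group has even order by Lemma \ref{scalar}(3). So $\Aut_{X_1\times X_2}(R_1\times R_2)$ contains a non-cyclic group of order 4, contrary to the same lemma.
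\end{proof}

The idea of the next proof is that all generators of a cyclic subgroup are alike in a homogeneous group, whereas in a linear group they are distinguished by their eigenvalues. Eigenvalues of a linear map over $\F_p$ are taken in an algebraic closure.

\begin{proposition}\label{simple}
A restricted group involves only finitely many non-abelian finite simple groups.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample. Take $m$ from Lemma \ref{factors}, and take $d$ from (F8) for the class of non-abelian finite simple sections of $G$. Then $G$ involves a group $X$ equal to $\PSL_2(q)$ or $\Sz(q)$, where $q=p^f$ is as large as we please in comparison with $m$ and $d$.

Let $E$ be the centre of a Sylow $p$-subgroup of $X$. It is elementary abelian of order $q$. It is normalised by an element $s$ of order $n=q-1$ or $(q-1)/2$, which has on $E$ an eigenvalue $\lambda\in\F_q$ of order $n$.

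Choose a finite subgroup $H$ of $G$ of least order having a normal subgroup $N$ with $H/N\cong X$. By minimality every proper normal subgroup of $H$ lies in $N$; in particular, $H$ is perfect. Let $Q$ be a Sylow $p$-subgroup of the preimage of $E$ in $H$. By the Frattini argument some $t\in N_H(Q)$ maps to $s$.

For each unit $j$ modulo $n$, choose $j'\equiv j \pmod n$ coprime to the order of $t$. By homogeneity there is $\alpha_j\in\Aut(G)$ with $t^{j'}\alpha_j=t$. Let $F$ be the finite group generated by all the groups $H\alpha_j$, and let $R$ be its solvable radical.

The group $F/R$ acts faithfully on its socle $X_1\times\dots\times X_k$, where the $X_i$ are non-abelian simple and $k\leq m$. As $|X|>m!$, each $H\alpha_j$ normalises every $X_i$. Being perfect, it induces only inner automorphisms of $X_i$, by (F7). Hence $F/R=X_1\times\dots\times X_k$, and we obtain morphisms
\[
\pi_i\colon F\to X_i\leq\GL_d(k_i)\qquad(1\leq i\leq k),
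\]
where the $k_i$ are finite fields, whose kernels intersect in $R$.

Fix $j$. Since $H\alpha_j$ is not solvable, some $\pi_i$ is non-trivial on it, and then $\ker\pi_i\cap H\alpha_j\leq N\alpha_j$. Thus $U=Q\alpha_j\pi_i$ is a $p$-subgroup of $\GL_d(k_i)$ normalised by $t\pi_i$. It has $E$ as a quotient, and $t\pi_i$ acts on this quotient as $s^j$ does, with an eigenvalue $\lambda^j$. Let $V$ be the natural module of $\GL_d$ over the algebraic closure of $k_i$.

Suppose first that $k_i$ does not have characteristic $p$. Then $U$ is monomial on $V$, so it has a diagonal normal subgroup of index dividing $d!$. If $p\leq d$, it follows that $q=|E|\leq d^d\,d!$. If $p>d$, then $U$ is itself diagonal. Its normaliser permutes its at most $d$ weight spaces, and an element preserving each of them centralises $U$. Hence $n\leq d!$. Both are impossible for large $q$.

So $k_i$ has characteristic $p$ and $U$ is unipotent. Put $V_0=V$ and $V_{a+1}=[V_a,U]$. These subspaces are invariant under $t\pi_i$, and $V_d=0$. Let $U_b$ consist of the $u\in U$ such that $V_a(u-1)\subseteq V_{a+b}$ for all $a$, so that $U_1=U$ and $U_d=1$. The map $u\mapsto u-1$ induces embeddings
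\[
U_b/U_{b+1}\longrightarrow\bigoplus_a\Hom(V_a/V_{a+1},\,V_{a+b}/V_{a+b+1})
\]
which commute with the action of $t\pi_i$. The eigenvalues on the right are quotients of two eigenvalues of $t\pi_i$ on $V$. By the Jordan--H\"older theorem, $\lambda^j$ is conjugate over $\F_p$ to one of these at most $d^2$ quotients.

As $j$ varies, the $\varphi(n)$ elements $\lambda^j$ of $\F_q$ therefore fall into at most $md^2$ Galois orbits, each of size at most $f$. Hence $\varphi(n)\leq md^2\log_2 q$. This fails for large $q$, since $\varphi(n)\geq\sqrt{n/2}$ and $n\geq(q-1)/2$.
\end{proof}

\subsection{Odd primes}

For a restricted group $G$, let $\sigma(G)$ consist of the prime 3 and all odd primes dividing the order of a non-abelian finite simple section of $G$. This set is finite by Proposition \ref{simple}.

\begin{lemma}\label{tame}
Let $G$ be restricted, and let $p$ be an odd prime such that $p\notin\sigma(G)$ or $r_p(G)=\infty$. Then $G$ has a characteristic subgroup of index at most $2$ whose derived subgroup is a $p'$-group.
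\end{lemma}

\begin{proof}
We may assume that $G$ has elements of order $p$. The prime $p$ is scalar for $G$. This is already known if $r_p(G)=\infty$. If $p\notin\sigma(G)$, it follows from Lemma \ref{basic}(2) and (F4), since $p\geq5$ and $G$ does not involve $\PSL_2(p)$.

Let $F$ be a finite subgroup of order divisible by $p$, and put $\bar F=F/O_{p'}(F)$. By the Frattini argument, $p$ is also scalar for $\bar F$. Suppose that $O_p(\bar F)=1$. Then $\bar F$ acts faithfully on its socle, which is a product of non-abelian simple groups of orders divisible by $p$. Hence $p\in\sigma(G)$, so $r_p(G)=\infty$. Moreover $|\bar F|$ is bounded, by Lemma \ref{factors} and Proposition \ref{simple}. It follows that $O_p(\bar F)\neq1$ for all sufficiently large $F$, and we consider only these.

The group $\bar F$ acts on $E=\Omega_1(O_p(\bar F))$ through a character $\chi_F\colon\bar F\to\F_p^*$. Let $C$ be its kernel. If $Q$ is a $p$-subgroup of $C$, then $N_C(Q)$ normalises $QE$ and centralises $E$. By Lemma \ref{scalar}(2), it induces a $p$-group of automorphisms of $QE$, and hence of $Q$. So $C$ is $p$-nilpotent by (F3). As $O_{p'}(\bar F)=1$, we conclude that $C$ is the normal Sylow $p$-subgroup of $\bar F$. The action of $\bar F$ on $\Omega_1(C)\geq E$ is scalar, and is therefore given by $\chi_F$.

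Regard $\chi_F$ as a character of $F$. For $g\in F$ and any $x\in F$ of order $p$, we have shown that $\chi_F(g)$ is the unique $c\in\F_p^*$ such that $x^gx^{-c}$ has order prime to $p$. This description does not mention $F$. So the $\chi_F$ combine to give a character $\chi$ of $G$ which is invariant under $\Aut(G)$. Since $g\mapsto g^{-1}$ extends from $\langle g\rangle$ to an automorphism of $G$, we have $\chi(g)=\pm1$.

The kernel $G_0$ of $\chi$ is thus characteristic of index at most 2, and its finite subgroups are $p$-nilpotent. So $G_0/O_{p'}(G_0)$ is a $p$-group. It is homogeneous by Lemma \ref{basic}(3), and hence abelian by Proposition \ref{pgroup}.
\end{proof}

For primes of finite rank we use a special case of a known result on groups with the minimal condition on $p$-subgroups (cf.\ \cite[Theorem 3.17]{KW}). We include the proof.

\begin{lemma}\label{rank}
If $G$ is restricted and $r_p(G)<\infty$, then $G/O_{p'}(G)$ is a Chernikov group.
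\end{lemma}

\begin{proof}
Let $F$ be a finite subgroup and $\bar F=F/O_{p'}(F)$. Let $Q=O_p(\bar F)$, and let $Y$ be the product of the components of $\bar F$. The order of $Q/\Phi(Q)$ is bounded independently of $F$ by (F1), and so is that of $Y/Z(Y)$ by Lemma \ref{factors} and Proposition \ref{simple}.

A $p'$-element of $\bar F$ acting trivially on both quotients centralises the generalised Fitting subgroup $QY$. It therefore lies in $Z(QY)\leq Q$, and is trivial. So the kernel of the action on the two quotients lies in $Q$, and $|\bar F:Q|$ is bounded. In other words, the largest $p$-nilpotent normal subgroup $N(F)$ of $F$ has bounded index.

Choose $F$ for which this index is greatest. For finite subgroups $F_2\geq F_1\geq F$ we have $N(F_2)\cap F_1\leq N(F_1)$, and maximality forces equality. The union of the groups $N(F_1)$ is thus a locally $p$-nilpotent normal subgroup of finite index in $G$. Hence $G/O_{p'}(G)$ is a finite extension of a $p$-group of finite rank, and (F5) applies.
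\end{proof}

\begin{corollary}\label{residual}
The derived series of a restricted group $G$ reaches a perfect subgroup $K$ after finitely many steps. Moreover, $K/O_2(K)$ is a Chernikov group.
\end{corollary}

\begin{proof}
By Lemma \ref{tame}, an odd prime can be the order of an element of $G''$ only if it belongs to the finite set $\tau=\{p\in\sigma(G):r_p(G)<\infty\}$. The intersection of the groups $O_{p'}(G'')$ for $p\in\tau$ is therefore a 2-group (for empty $\tau$ we read this as $G''$). So $G''/O_2(G'')$ is Chernikov by Lemma \ref{rank}. The group $O_2(G'')$ is homogeneous, and so is solvable by Proposition \ref{pgroup}.

Thus $G''$ has a solvable normal subgroup of finite index. The solvable quotients of such a group have bounded derived length, so the derived series stabilises at some $K\leq G''$. Finally, $K/O_2(K)$ is a section of $G''/O_2(G'')$.
\end{proof}

\subsection{The perfect case}

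\begin{lemma}\label{divisible}
Let $K$ be a perfect locally finite homogeneous group, and let $N$ be a characteristic subgroup such that $K/N$ is Chernikov, with divisible part $D$. If the element orders of $N$ are coprime to those of $D$, then $K/N$ is finite.
\end{lemma}

\begin{proof}
Let $D_p$ be a non-trivial primary component of $D$, of rank $n$. Then $K/N$ acts on $D_p$ through a finite subgroup $\Gamma$ of $\Aut(D_p)=\GL_n(\Z_p)$, where $\Z_p$ is the ring of $p$-adic integers. The elements of $D_p$ of order dividing $p^k$ form a finite subgroup. By Lemma \ref{basic}(3) all its automorphisms are induced by automorphisms of $K$. So the image of $\Gamma$ in $\GL_n(\Z/p^k\Z)$ is normal for every $k$.

As $\Gamma$ is finite, it is itself normal in $\GL_n(\Z_p)$, and is centralised by a subgroup of finite index. It therefore commutes with a non-trivial power of each elementary transvection, and so consists of scalars. Since $K$ is perfect, $\Gamma=1$. Hence $D$ is central in $K/N$, and $K/N$ is finite by (F6).
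\end{proof}

\begin{proposition}\label{perfect}
A perfect restricted group is finite.
\end{proposition}

\begin{proof}
Let $K$ be such a group and put $T=O_2(K)$. By Corollary \ref{residual} the group $K/T$ is Chernikov. Its divisible part has no involutions, since $O_2(K/T)=1$. So $K/T$ is finite by Lemma \ref{divisible}. If $r_2(K)<\infty$, then $K$ is Chernikov by (F5), and Lemma \ref{divisible} with $N=1$ shows that $K$ is finite.

Suppose that $r_2(K)=\infty$, so that 2 is scalar for $K$. The characteristic subgroup $T$ is homogeneous and contains all involutions of $K$. By Lemma \ref{omega}, $Z=\Omega_1(T)$ is an infinite elementary abelian subgroup of the centre of $T$. The $K$-conjugates of an element of $Z$ generate a finite subgroup, on which $K$ acts by scalars over $\F_2$. Hence $Z$ is central in $K$. By (F6) we have $T\neq Z$. So $T$ contains an element of order 4, and hence contains all elements of $K$ of order 4.

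Let $a$ be one of them. By Lemma \ref{four}, the elements of order 4 are central in $T$ modulo $Z$. As $K/T$ is finite, the conjugates of $aZ$ generate a finite elementary abelian subgroup $V$ of $T/Z$. Squaring induces a quadratic map $\kappa\colon V\to Z$. It takes non-trivial elements to non-trivial elements, because all involutions lie in $Z$.

The finite set $V\kappa$ is invariant under the automorphisms of $K$ that fix $a$. These automorphisms act transitively on the infinite set $Z\setminus\langle a^2\rangle$, by homogeneity, since $\langle a,z\rangle=\langle a\rangle\times\langle z\rangle$ for each $z$ in this set. Hence $V\kappa\subseteq\langle a^2\rangle$. So $\kappa$ is an anisotropic quadratic form over $\F_2$, and $\dim V\leq2$.

It follows that $\GL(V)$ is solvable, and so $K$ acts trivially on $V$. Then $g\mapsto[a,g]$ is a morphism from $K$ to $Z$, and it too is trivial. We have shown that all elements of order 2 or 4 are central in $K$. By (F2) and (F3) every finite subgroup of $K$ is 2-nilpotent, and hence solvable. The finite perfect group $K/T$ is therefore trivial. But $T$ is solvable by Proposition \ref{pgroup}, so it cannot be an infinite perfect group.
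\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{main}]
The three cases are clearly mutually exclusive. Suppose first that $G$ involves every finite group, and let $p$ be odd. Then $r_p(G)=\infty$ by (F1). Since $G$ involves the direct square of the dihedral group of order $2p$, Lemma \ref{scalar}(3) shows that $p$ is not scalar. The rest of (3) follows from Lemma \ref{large}.

Now let $G$ be restricted and not solvable. By Corollary \ref{residual} and Proposition \ref{perfect}, its derived series ends in a non-trivial finite perfect group $L$. This group is characteristic, hence homogeneous, and so is $A_5\cong\PSL_2(5)$ or $\PSL_2(7)$ by Lemma \ref{finite}.

Put $A=C_G(L)$, so that $A\cap L=1$. By Lemma \ref{basic}(1), $L$ contains every element of $G$ whose order is a prime divisor of $|L|$. The element orders of $A$ are therefore coprime to $|L|$. The group $G/A$ lies between $L=\PSL_2(q)$ and $\Aut(L)=\PGL_2(q)$, in which $L$ has index 2. There are involutions in $\PGL_2(q)\setminus\PSL_2(q)$. If $G/A$ contained one, it would lift to an involution in $G\setminus L$, as $A$ has no involutions. Hence $G=L\times A$.

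The characteristic subgroup $A$ is restricted and has no elements of order 2 or 3. So $\sigma(A)=\{3\}$, and $A$ has no subgroup of index 2. By Lemma \ref{tame}, $A'$ is a $p'$-group for every $p\geq5$. Thus $A$ is abelian.

Conversely, let $L$ and $A$ be as in (2). By coprimality, each finite subgroup of $L\times A$ is the product of its intersections with $L$ and $A$, and isomorphisms respect these decompositions. We extend the two components separately.
\end{proof}

\section{Quantifier elimination}

Let $G$ be a group whose theory has quantifier elimination in the language $(\cdot,{}^{-1},1)$, and let $U$ be an $\aleph_0$-saturated elementary extension of $G$. Two tuples from $U$ which satisfy the same group relations then satisfy the same formulas. The use of centralisers in the next lemma follows the idea by which Eklof and Sabbagh showed that the theory of groups has no model companion \cite{ES}.

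\begin{lemma}\label{centraliser}
If $u\in U$ has infinite order, then $C_U(u)$ is abelian.
\end{lemma}

\begin{proof}
The formula expressing $C_U(x)\subseteq C_U(y)$ is equivalent to a Boolean combination of finitely many equations. For large $n$, the pair $(u,u^n)$ satisfies exactly those of these equations that hold for a basis of $\Z^2$. Since $C_U(u)\subseteq C_U(u^n)$, the formula holds for every basis $(x,y)$ of a subgroup isomorphic to $\Z^2$. By symmetry, $C_U(x)=C_U(y)$ for every such basis.

Let $v\in C_U(u)$ have infinite order. By saturation there is an element $w$, commuting with $u$ and $v$, such that $w^i\notin\langle u,v\rangle$ for all $i\neq0$. Indeed, any finitely many of the required inequations are satisfied by a high power of $u$. Both $\langle u,w\rangle$ and $\langle v,w\rangle$ are free abelian of rank 2, so $C_U(u)=C_U(w)=C_U(v)$. Hence $v$ is central in $C_U(u)$.

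If instead $v\in C_U(u)$ has finite order, then $uv$ has infinite order, and again $v$ is central in $C_U(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qe}]
Suppose that $G$ satisfies no non-trivial law. Given non-trivial words $w_1,\dots,w_s$ and new variables $y_1,\dots,y_s$, the iterated commutator of $w_1^{y_1},\dots,w_s^{y_s}$ is a non-trivial word, and it vanishes whenever some $w_i$ does. So some substitution in $G$ makes all of the $w_i$ non-trivial. By saturation, $U$ contains free subgroups of every finite rank.

If $x,y,z$ generate a free group freely, then so do $x,y,x^z,y^z$. By quantifier elimination, whenever $a,b,c,d\in U$ generate a free group freely, the pair $(a,b)$ is conjugate in $U$ to $(c,d)$.

Fix such $a,b,c,d$, and let $\theta$ be an automorphism of $\langle a,b\rangle$. The same statement applies to $a\theta,b\theta,c,d$. Hence $(a,b)$ is conjugate to $(a\theta,b\theta)$, and $\theta$ is induced by an element of $U$. In particular, the two automorphisms which fix $a$ and send $b$ to $b^{-1}$ and to $ab$ are induced by elements of $C_U(a)$. They do not commute, contrary to Lemma \ref{centraliser}.
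\end{proof}

\begin{corollary}\label{categorical}
For a non-solvable group $G$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is homogeneous and $\aleph_0$-categorical.
\item $G$ is locally finite and has quantifier elimination.
\item $G\cong L\times A$ as in Theorem \textup{\ref{main}(2)}, with $A$ of finite exponent.
\end{enumerate}
In particular, $A_5$ and $\PSL_2(7)$ are the only non-trivial perfect groups satisfying \textup{(i)} or \textup{(ii)}.
\end{corollary}

\begin{proof}
A group as in (iii) is homogeneous and ULF, so (iii) implies (i). That (i) implies (ii) was recalled in the introduction.

Assume (ii). Isomorphisms between finite subgroups of $G$ preserve all formulas, and the multiplication table of a finite subgroup is described by a single formula. A back and forth argument therefore shows that $G$ is homogeneous. By Theorems \ref{qe} and \ref{main} we have $G\cong L\times A$. If $A$ had infinite exponent, then $U$ would contain an element of infinite order centralising $L$, contrary to Lemma \ref{centraliser}.
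\end{proof}

\noindent\textbf{Open Problem 1:} Is every group with quantifier elimination solvable-by-finite?

\medskip

By the results above, a counterexample would satisfy a law and would not be locally finite.

\section{Homogeneous completely simple semigroups}

As in \cite{QG}, completely simple semigroups carry the unary operation of inversion in their maximal subgroups. In the periodic case every subsemigroup is closed under this operation, so the results below hold equally in the signature of semigroups.

For a homogeneous group $G$ with characteristic subgroup $H$, let $\mathcal{CS}(G;H)$ be the class of f.g.\ completely simple semigroups isomorphic to a normalised Rees matrix semigroup whose group embeds in $G$ and whose matrix entries generate a group that embeds in $H$. This is a Fra\"iss\'e class. The classification in \cite[Section 5]{QG} may be stated as follows.

\begin{theorem}[Quinn-Gregson]\label{QGthm}
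A completely simple semigroup with maximal subgroup $G$ is homogeneous precisely when $G$ is homogeneous and the semigroup is isomorphic to one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the direct product of $G$ and a rectangular band;
\item one of three specified Rees matrix semigroups over $G$, with a square sandwich matrix of size $2$, $3$ or $4$ whose entries form a characteristic subgroup of $G$ of order $2$ or $3$;
\item the Fra\"iss\'e limit of $\mathcal{CS}(G;H)$, for a characteristic subgroup $H$ of $G$.
\end{enumerate}
\end{theorem}

When $G$ is solvable, the groups to be substituted here are those of \cite{CF91}. We can now supply the remaining ones.

\begin{theorem}\label{cs}
Let $S$ be a completely simple semigroup whose maximal subgroup $G$ is locally finite, is not solvable, and does not involve every finite group. Then $S$ is homogeneous if and only if $G\cong L\times A$ as in Theorem \textup{\ref{main}(2)} and $S$ is isomorphic to one of the following:
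\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L\times A\times B$, for a rectangular band $B$;
\item the Fra\"iss\'e limit of $\mathcal{CS}(L\times A;A_0)$, for a characteristic subgroup $A_0$ of $A$;
\item the Fra\"iss\'e limit of $\mathcal{CS}(L\times A;L\times A_0)$, for a characteristic subgroup $A_0$ of $A$.
\end{enumerate}
The homogeneous $\aleph_0$-categorical completely simple semigroups with non-solvable subgroups are exactly those on this list for which $A$ has finite exponent.
\end{theorem}

\begin{proof}
Combine Theorems \ref{main} and \ref{QGthm}. Since $L$ is simple and the element orders of $A$ are coprime to $|L|$, the characteristic subgroups of $L\times A$ are the groups $A_0$ and $L\times A_0$ with $A_0$ characteristic in $A$. None has order 2 or 3, so case (b) does not occur.

For the last statement, a Rees matrix semigroup is ULF if and only if its group is. Indeed, $n$ elements lie in a Rees matrix subsemigroup with at most $n$ rows and $n$ columns, over a subgroup with at most $n+n^2$ generators. A ULF group is locally finite of finite exponent, so it does not involve every finite group. Finally, $L\times A$ is ULF precisely when $A$ has finite exponent.
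\end{proof}

\end{document}
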